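\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\vv}{{\mathbb V}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\con}{\operatorname{con}}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\bb}{{\mathbf b}}
\newcommand{\bc}{{\mathbf c}}
\newcommand{\bp}{{\mathbf p}}
\newcommand{\bq}{{\mathbf q}}
\newcommand{\br}{{\mathbf r}}
\newcommand{\bu}{{\mathbf u}}
\newcommand{\bv}{{\mathbf v}}
\newcommand{\bw}{{\mathbf w}}
\newcommand{\bU}{{\mathbf U}}
\newcommand{\bV}{{\mathbf V}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{obs}[theorem]{Observation}
\newtheorem*{sufcon}{Sufficient Condition}

\begin{document}

\title{Infinitely many limit varieties generated by finite aperiodic semigroups}
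\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gusev and Sapir proved that the number of limit varieties of $J$-trivial monoids is seven. We show that no finite list of this kind exists for semigroups. We exhibit an infinite series of limit varieties generated by finite $J$-trivial semigroups with commuting idempotents, and continuum many limit varieties of nilsemigroups. All of them are generated by explicit syntactic semigroups and lie in the variety generated by one finite $J$-trivial semigroup.
\end{abstract}

\section{Introduction}

A variety is \textit{finitely based} (FB) if finitely many identities define it, and \textit{non-finitely based} (NFB) otherwise. A \textit{limit} variety is a minimal NFB variety. By Zorn's lemma, all subvarieties of a variety are FB exactly when it contains no limit variety. Kozhevnikov~\cite{Kozh} proved that there are continuum many limit varieties of periodic groups. For this reason, attempts at classification concentrate on the \textit{aperiodic} case, where all subgroups are trivial.

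For monoids these attempts have produced short lists. Jackson~\cite{Jackson} found two limit varieties of aperiodic monoids in 2005, and Zhang and Luo~\cite{ZL} found a third. Gusev~\cite{Gusev} proved that there are exactly four limit varieties of aperiodic monoids with commuting idempotents. Gusev and O.~Sapir~\cite{GS} proved that there are exactly seven of $J$-trivial monoids. O.~Sapir~\cite{Sapir} then found a pair that is not $J$-trivial and described ten limit varieties by syntactic monoids. Further examples in~\cite{GLZ,GS25} bring the total to fourteen.

The corresponding problem for varieties of semigroups is older. Individual limit varieties were constructed by Volkov~\cite{Volkov} in 1982 and by Poll\'ak~\cite{Pollak89} in 1989. Infinite series of finitely generated ones are due to M.~Sapir~\cite{MSapir} and to Lee and Volkov~\cite{LV}; both series rely on non-trivial subgroups. We know of no earlier infinite family of aperiodic limit varieties of semigroups, and of no earlier limit variety of semigroups generated by a finite aperiodic semigroup.

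We determine the number of aperiodic limit varieties of semigroups, both among finitely generated varieties and among all varieties. In each case it is as large as possible.

Let $B_k$ be the set of the $k!$ words obtained by multiplying $b_1^2,\dots,b_k^2$ in all possible orders, and put
\[
W_k=e^*\,aB_k\,\{a,e\}^*,\qquad Z_k=c\,aB_k\,\{a,e\}^*\,d\,\{a,e\}^*\,c .
\]
Let $\LL_k$ be the variety generated by the finite semigroup $S_{synt}(W_k)\times S_{synt}(Z_k)$. Theorem~\ref{T: series} states that \textit{$\LL_1,\LL_2,\dots$ are pairwise distinct limit varieties of $J$-trivial semigroups with commuting idempotents}. Thus hereditary finite basedness cannot be characterized by excluding finitely many NFB varieties, even for finite semigroups in this narrow class.

Theorem~\ref{T: nil} attaches a limit variety of nilsemigroups to every infinite minimal subshift over two symbols, so \textit{there are continuum many limit varieties of nilsemigroups}. By Corollary~\ref{C: one}, both families lie in a single finitely generated variety. The constructions depend on the fact that a semigroup substitution cannot erase letters, and they do not decide how many limit varieties of aperiodic monoids there are.

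The main difficulty is to show that every proper subvariety is FB. We do not describe the subvariety lattices. Instead, Sect.~\ref{sec: sc} gives a Sufficient Condition that applies in an arbitrary semigroup variety. Sect.~\ref{sec: id} studies the identities of $\LL_k$, and Sect.~\ref{sec: series} and Sect.~\ref{sec: nil} prove the two theorems.

Several ideas are borrowed. We work with syntactic semigroups through stable sets of words, as in~\cite{Sapir}. The use of Higman's lemma in finite basis proofs goes back to Cohen~\cite{Cohen} and, for semigroups, to Poll\'ak~\cite{Pollak75}; see also~\cite{PV}. Deriving an identity by removing the discrepancies between its sides one at a time is a standard method, developed systematically in~\cite{Sapir15}. Words that enclose a long subword between two occurrences of one letter appear in many NFB proofs, including those in~\cite{Volkov,MSapir,Sapir}. Using uniformly recurrent words to obtain continuum many minimal classes is an idea of Pouzet~\cite{Pouzet}.

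\section{Stable sets and syntactic semigroups}

From now on, all varieties are semigroup varieties. Letters come from a countably infinite alphabet $\mathfrak A$, and words are written in bold. A \textit{subword} is a factor. The set of letters of $\bu$ is denoted by $\con(\bu)$. A letter is \textit{simple} in $\bu$ if it occurs exactly once, and \textit{multiple} if it occurs more often. The simple letters cut $\bu$ into \textit{blocks}, some of which may be empty.

A \textit{substitution} is a map $\Theta\colon\mathfrak A\to\mathfrak A^+$, and $\Theta(\bu)$ is an \textit{instance} of $\bu$. We write $\bu[x\mapsto\bw]$ for the result of substituting $\bw$ for $x$. An identity $\bu\approx\bv$ is \textit{regular} if $\con(\bu)=\con(\bv)$. The expression $\bu\approx0$ abbreviates $\bu x\approx x\bu\approx\bu$ with $x\notin\con(\bu)$.

A set of identities of a variety $\vv$ is \textit{finitely derivable} in $\vv$ if it follows from finitely many identities of $\vv$.

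For $W\subseteq\mathfrak A^+$, write $\bu\sim_W\bv$ if $\bp\bu\bq\in W\Leftrightarrow\bp\bv\bq\in W$ for all $\bp,\bq\in\mathfrak A^*$. The \textit{syntactic semigroup} $S_{synt}(W)$ is $\mathfrak A^+/{\sim_W}$, and $\mathbb S_{synt}(W)$ is the variety it generates. This semigroup is finite when $W$ is a regular language over a finite set of letters. As in~\cite{Sapir}, the set $W$ is \textit{stable} with respect to $\vv$ if $\bu\in W$ and $\vv\models\bu\approx\bv$ imply $\bv\in W$.

\begin{fact}\label{F: synt}
(i) $S_{synt}(W)$ satisfies $\bu\approx\bv$ if and only if
\[\bp\Theta(\bu)\bq\in W\Leftrightarrow\bp\Theta(\bv)\bq\in W\]
for all substitutions $\Theta$ and all $\bp,\bq\in\mathfrak A^*$.

(ii) $\vv$ contains $S_{synt}(W)$ if and only if $W$ is stable with respect to $\vv$.
\end{fact}

\begin{proof}
Part (i) restates the definition. Part (ii) follows because the identities of $\vv$ are closed under substitution and multiplication.
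\end{proof}

\begin{fact}[Higman~\cite{Higman}]\label{F: Higman}
Every set $P$ of finite sequences over a finite set has a finite subset $P_0$ such that each member of $P$ contains a member of $P_0$ as a subsequence.
\end{fact}

\section{Sufficient condition under which a set of identities is finitely derivable}\label{sec: sc}

Let $C\subseteq\mathfrak A$ and $m\ge1$. A \textit{$(C,m)$-decomposition} of $\bu$ is a factorization
\[
\bu=\ba_0t_1\ba_1\cdots t_n\ba_n\qquad(n\ge0)
\]
such that
\begin{itemize}
\item the letters $t_i$, called \textit{dividers}, are simple in $\bu$ and do not belong to $C$;
\item the words $\ba_i$, called \textit{pieces}, have length at most $m$ and may be empty;
\item every letter that occurs in two different pieces belongs to $C$.
\end{itemize}
A simple letter need not be a divider. A regular identity is \textit{$m$-tame} if, for some $C$ with $|C|\le m$, its sides have $(C,m)$-decompositions with the same set of dividers. The dividers may come in different orders on the two sides.

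Let $D\supseteq C$ contain no dividers. The \textit{$D$-shape} of the piece $\ba_i$ consists of the word $\ba_i$, up to a bijective renaming of the letters outside $D$, and the truth values of $i=0$ and $i=n$. For fixed $m$ and finite $D$ there are finitely many shapes.

\begin{obs}\label{O: embed}
Let $\bu'=\ba'_0t'_1\ba'_1\cdots t'_l\ba'_l$ and $\bu=\ba_0t_1\ba_1\cdots t_n\ba_n$ be $(C,m)$-decompositions. Suppose that $i_0<\dots<i_l$ and that $\ba'_j$ and $\ba_{i_j}$ have the same $D$-shape for every $j$. Then $\Theta(\bu')=\bu$ for a substitution $\Theta$ that fixes the letters of $D$, renames each $\ba'_j$ to $\ba_{i_j}$, and sends $t'_j$ to the subword of $\bu$ running from $t_{i_{j-1}+1}$ to $t_{i_j}$.
\end{obs}

\begin{proof}
We have $i_0=0$ and $i_l=n$. The renamings are compatible because a letter outside $C$ occurs in at most one piece.
\end{proof}

\begin{sufcon}
For every variety $\vv$ and every $m$, the set of $m$-tame identities of $\vv$ is finitely derivable in $\vv$.
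\end{sufcon}

\begin{proof}
Fix sets $C\subset D$ with $|C|=m$ and $|D|=2m$. After renaming letters, every $m$-tame identity comes with a pair of $(C,m)$-decompositions for this $C$. Give every decomposition the two formal end markers $t_0={\vdash}$ and $t_{n+1}={\dashv}$, and call the triples $(t_i,\ba_i,t_{i+1})$ its \textit{links}. The \textit{defect} of $\bu\approx\bv$ is the number of links of $\bv$ that are not links of $\bu$. If it is zero, then $\bu=\bv$.

For each $m$-tame identity $\bu\approx\bv$ of $\vv$ with positive defect, choose a link $(s,\bb,t)$ of $\bv$ that is not a link of $\bu$. Rename the letters outside $C$ so that $\con(\bb)\subseteq D$ and no divider lies in $D$. Label each piece $\ba_i$ of $\bu$ by its $D$-shape, the word $\bb$, and the truth values of the statements
\[
t_i=s,\qquad t_{i+1}=t,\qquad (t_i,\ba_i,t_{i+1})\text{ is a link of }\bv .
\]
There are finitely many labels. By Fact~\ref{F: Higman}, there is a finite set $\Sigma$ of these identities such that every label sequence contains the label sequence of a member of $\Sigma$. We prove by induction on the defect that $\bu\approx\bv$ follows from $\Sigma$.

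Take $\bu'\approx\bv'$ in $\Sigma$ whose label sequence embeds in that of $\bu\approx\bv$. Call the pieces of $\bu$ used by the embedding \textit{matched}. Let $\Theta$ be given by Observation~\ref{O: embed}, and put $\bw=\Theta(\bv')$. Then $\bu\approx\bw$ follows from $\Sigma$, and $\con(\bw)=\con(\bu)$. The dividers of $\bu$ are simple in $\bw$. They cut $\bw$ into the unmatched pieces of $\bu$ and the renamed pieces of $\bv'$. This is a $(C,m)$-decomposition, because $\Theta$ maps the non-dividers outside $C$ injectively to letters that occur in no unmatched piece. Thus $\bw\approx\bv$ is an $m$-tame identity of $\vv$.

Consider a common link of $\bu$ and $\bv$. If its piece is unmatched, then the link lies inside the image of a divider of $\bu'$, so it is a link of $\bw$. If its piece is matched, then the labels show that the corresponding link of $\bu'$ is a link of $\bv'$, so again it is a link of $\bw$.

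Finally, the link chosen for $\bu'\approx\bv'$ has the form $(s',\bb,t')$. The labels show that $\Theta(s')$ ends with $s$ and $\Theta(t')$ begins with $t$, where $\Theta$ is understood to fix the end markers. Since $\Theta(\bb)=\bb$, the triple $(s,\bb,t)$ is a link of $\bw$. Hence $\bw\approx\bv$ has smaller defect than $\bu\approx\bv$.
\end{proof}

The next lemma deals with letters that are dividers on only one side of an identity. A simple letter $t$ of $\bu$ is \textit{fragile} for $\vv$ if
\[\vv\models\bu[t\mapsto ts]\approx\bu[t\mapsto t^3s],\]
where $s$ is a new letter.

\begin{lemma}\label{L: fragile}
For every $\vv$ and $m$ there is a number $N$ with the following property. If $\bu$ has a $(C,m)$-decomposition with $|C|\le m$ and with more than $N$ fragile dividers, then $\vv\models\bu\approx\bu[t\mapsto t^3]$ for some divider $t$.
\end{lemma}

\begin{proof}
We may fix $C$. For a pair $(\bu,t)$ with $t$ a fragile divider, label each piece by its $C$-shape and by whether it immediately precedes or immediately follows $t$. Fact~\ref{F: Higman} gives finitely many pairs, say $N$, such that every label sequence contains the sequence of one of them.

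If $\bu$ has more than $N$ fragile dividers, then the same pair $(\bu',t')$ serves two of them, say $t$ and a later divider $t^*$. Use the embedding for $t$ on the pieces to the left of $t'$, and the embedding for $t^*$ on those to the right. Observation~\ref{O: embed} gives $\Theta$ with $\Theta(\bu')=\bu$ and $\Theta(t')=t\bw$, where $\bw$ ends with $t^*$. In the identity $\bu'[t'\mapsto t's]\approx\bu'[t'\mapsto (t')^3s]$, substitute $t$ for $t'$ and $\bw$ for $s$, and apply $\Theta$ to the other letters. The result is $\bu\approx\bu[t\mapsto t^3]$.
\end{proof}

\section{Identities of the varieties $\TT_k$ and $\LL_k$}\label{sec: id}

Fix $k\ge1$ and put
\[
\TT_k=\mathbb S_{synt}(W_k),\qquad \LL_k=\TT_k\vee\mathbb S_{synt}(Z_k).
\]

A letter is a \textit{twin} in $\bu$ if it has exactly two occurrences and they are adjacent. The other multiple letters are \textit{heavy}. A \textit{cell of type $j$} in $\bu$ is a subword
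\[
z\,y_1^2\cdots y_j^2\qquad(0\le j\le k)
\]
that begins with the first occurrence of a heavy letter $z$, in which $y_1,\dots,y_j$ are twins, and which, if $j<k$, is immediately followed by a simple letter. This occurrence of $z$ is the \textit{head} of the cell; we also use the term for the letter $z$. An occurrence is the head of at most one cell.

A word is \textit{framed by $x$} if it has the form $x\bw x$, where $\bw$ is non-empty and $x\notin\con(\bw)$. Two words have \textit{the same frame} if both are unframed or both are framed by the same letter. A heavy letter is \textit{inner} unless the word is framed by it.

Every word of $W_k$ has a unique subword from $aB_k$, called its \textit{window}. If $\bp\Theta(\bu)\bq\in W_k$, then an occurrence of a letter in $\bu$ is \textit{active} if its image overlaps the window.

\begin{lemma}\label{L: active}
Let $\bp\Theta(\bu)\bq\in W_k$ and let $x$ be multiple in $\bu$. If $x$ is heavy, then $\Theta(x)\in\{a,e\}^+$. If an occurrence of $x$ is active, then one of the following holds:

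(i) $x$ is a twin and $\Theta(x)\in\{b_1,\dots,b_k\}$;

(ii) this occurrence is the head of a cell, and the window begins with the last letter of its image.
\end{lemma}

\begin{proof}
Each $b_i$ is a twin in every word of $W_k$. So if $\Theta(x)$ contains $b_i$, then $x$ is a twin and $\Theta(x)=b_i$.

Otherwise $\Theta(x)\in\{a,e\}^+$, and the image of an active occurrence of $x$ ends with the first $a$ of the whole word. This is therefore the first occurrence of $x$, and the image of the second one lies beyond the window. Hence $x$ is heavy. By the previous paragraph, the rest of the window is covered by images of simple letters and of twins sent to single letters $b_i$. So this occurrence is followed either by the squares of $k$ twins, or by the squares of fewer twins and a simple letter.
\end{proof}

In particular, a subword $\bw^3$ of a word of $W_k$ never overlaps the window. A subword that does not overlap the window can be deleted, or replaced by any word with the same letters, without leaving $W_k$. Hence $\TT_k$ satisfies
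\begin{equation}\label{cubes}
x^3\approx x^4,\qquad x^3y^3\approx y^3x^3\approx(xy)^3 .
\end{equation}

\begin{lemma}\label{L: frame}
Let $\TT_k\models\bu\approx\bv$. If $\bp\Theta(\bu)\bq\in Z_k$ and $\bp\Theta(\bv)\bq\notin Z_k$, then $\bp$ and $\bq$ are empty, $\bu$ is framed by a letter $x$ with $\Theta(x)=c$, and $\bv$ is not framed by $x$. In particular, an identity of $\TT_k$ whose sides have the same frame holds in $\LL_k$.
\end{lemma}

\begin{proof}
We first record four properties of the identities of $\TT_k$. To check each of them, substitute the indicated word for the letter in question and $e$ for all other letters.
\begin{itemize}
\item They are regular: use $d$, and multiply on the right by a word of $aB_k$.
\item Their sides have the same simple letters: use a word of $aB_k$.
\item A simple first letter of one side is first in the other: use $b_k$, and multiply on the left by $ab_1^2\cdots b_{k-1}^2b_k$.
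\item A simple last letter of one side is last in the other: use $a$, and multiply on the right by a word of $B_k$.
\end{itemize}

Put $\bw=\bp\Theta(\bu)\bq$ and $\bw'=\bp\Theta(\bv)\bq$. If $c$ occurs in the image of a multiple letter $x$ of $\bu$, then $\Theta(x)=c$, the words $\bp,\bq$ are empty, and $\bu$ is framed by $x$. Suppose that the conclusion fails. Then either there is such an $x$ and $\bv$ is framed by it, or each $c$ in $\bw$ comes from $\bp$, from $\bq$, or from a simple first or last letter of $\bu$. In both cases $\bw'=c\br c$ with $c\notin\con(\br)$.

Since $\TT_k\models\bw\approx\bw'$, the letter $d$ is simple in $\br$. The substitution $c\mapsto e$, $d\mapsto a$, $e\mapsto a$ sends $\bw$, and hence $\bw'$, into $W_k$. Thus $\br\in\{a,d,e\}B_k\{a,d,e\}^*$. The substitution $c\mapsto e$, $d\mapsto e$ also sends both words into $W_k$, so $\br$ begins with $a$. Therefore $\bw'\in Z_k$, a contradiction.
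\end{proof}

It follows that $\LL_k$ satisfies \eqref{cubes}.

\begin{lemma}\label{L: rules}
Each of the following transformations of a word $\bu$ gives an identity of $\TT_k$.
\begin{itemize}
\item[(R1)] Insert $x^3$ immediately before an occurrence of a heavy letter, or immediately after a cell of type $k$, where $x$ is a heavy letter that occurs to the left of this place.
\item[(R2)] Replace by $x^3$ an occurrence of a heavy letter $x$ that is not the head of a cell.
\item[(R3)] Replace by $x^3$ the square of a twin $x$ that is immediately preceded by the cube of a letter or by the squares of $k$ twins.
\end{itemize}
If $\bu$ is not framed by $x$, then the identity holds in $\LL_k$. The set of all these identities of $\LL_k$ is finitely derivable in $\LL_k$.
\end{lemma}

\begin{proof}
Let $\bv$ be the new word. If $\bp\Theta(\bv)\bq\in W_k$, then the image of the new cube avoids the window, so $\bp\Theta(\bu)\bq\in W_k$. Conversely, let $\bp\Theta(\bu)\bq\in W_k$ and apply Lemma~\ref{L: active}.

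In (R2) the occurrence is not active, so its image can be repeated. In (R3), if the twin were active, the occurrence just before it would be active too. This is impossible for a cube. For $k$ preceding twins it would force all $k+1$ twins to be sent to distinct letters $b_i$. So the twin is not active.

In (R1) the place is not strictly inside the window. Indeed, the image of a heavy letter contains no $b_i$; and if the last twin of a cell of type $k$ is active, then all its twins are active and the window ends with them. Moreover, $\Theta(x)\in\{a,e\}^+$, and $\Theta(x)\in e^+$ if the place is to the left of the window. So the insertion keeps the word in $W_k$.

If $\bu$ is not framed by $x$, then $\bu$ and $\bv$ have the same frame, and Lemma~\ref{L: frame} applies.

For the last statement, mark the first and last positions of $\bu$ and the occurrences mentioned in the rule. If (R2) is applied to a first occurrence, mark also the fewer than $k$ squares of twins that follow it, and the next occurrence, which is that of a heavy letter. For every letter marked so far, mark its first and last occurrences, and a third one if there is one. Replace each maximal unmarked subword by a separate new letter. The marked letters remain simple, twins or heavy as before, and the frame is unchanged. So the rule applies to the resulting word, whose length is bounded in terms of $k$, and $\bu\approx\bv$ is an instance of the identity obtained.
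\end{proof}

We write $\bu\equiv\bv$ if $\bu\approx\bv$ follows from \eqref{cubes} and the identities of $\LL_k$ in Lemma~\ref{L: rules}. These identities are finitely derivable in every subvariety of $\LL_k$.

A word is \textit{normal} if it is a product of simple letters, squares of twins, heads of cells, occurrences of the frame letter and cubes of letters, and (R3) does not apply to it. A maximal product of cubes in a normal word is a \textit{heap}. By \eqref{cubes}, the cubes in a heap may be reordered and repetitions removed.

Apply (R3) whenever possible, and apply (R2) to the occurrences of inner heavy letters that are neither heads nor inside cubes. Each step decreases the number of occurrences outside cubes and creates no cell. After reducing higher powers to cubes, we obtain the first part of the following observation.

\begin{obs}\label{O: normal}
(i) Every word is $\equiv$-equivalent to a normal word with no new cells.

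(ii) In a normal word with at most $r$ cells, every block is a product, in some order, of at most $r+2$ single letters, $k(r+3)$ squares of twins and $r+3$ heaps.

(iii) Modulo $\equiv$, the cube of an inner heavy letter $x$ can be added to any heap to the right of an occurrence of $x$. It can be deleted from such a heap if the heap remains non-empty and $x$ remains inner and heavy.
\end{obs}

\begin{proof}
For (ii), the heads and the occurrences of the frame letter cut a block into at most $r+3$ parts. Each part consists of at most $k$ squares followed by at most one heap. Part (iii) is (R1) combined with \eqref{cubes}.
\end{proof}

For $0\le j<k$ put $Y_j=e^*aB_jd\{a,e\}^*$, where $B_0$ consists of the empty word. Put $Y_k=W_k$.

\begin{lemma}\label{L: cells}
Let $Y_j$ be stable with respect to $\vv$, and let $\vv\models\bu\approx\bv$. Then $\bu$ and $\bv$ have the same simple letters. If $z$ is the head of a cell of type $j$ in $\bu$, then it is the head of a cell of type $j$ in $\bv$ with the same set of twins, and the same letters precede the first $z$ in both words.
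\end{lemma}

\begin{proof}
For the first statement, substitute a word of $Y_j$ for a simple letter and $e$ for all other letters.

Next send $z$ to $a$, the twins of its cell to $b_1,\dots,b_j$, the following simple letter to $d$ if $j<k$, and all remaining letters to $e$. This sends $\bu$, and hence $\bv$, into $Y_j$. Since $z$ is not simple in $\bv$, it is the head of a cell as required. Now change the substitution by sending to $a$ those remaining letters that do not precede the first $z$ in $\bu$. Again $\bu$ and $\bv$ go into $Y_j$, so none of these letters precedes the first $z$ in $\bv$. The converse follows by symmetry.
\end{proof}

\begin{prop}\label{P: NFB}
The variety $\LL_k$ is NFB.
\end{prop}

\begin{proof}
For $n\ge1$ put
\[
\bU_n=x\Bigl(\prod_{i=0}^n z_i\,y_{i1}^2\cdots y_{ik}^2\,z_i\Bigr)x .
\]
By (R2), $\TT_k$ satisfies $\bU_n\approx\bU_nx^2$. The word $\bU_n$ has no simple letters, so it has no instance in $Z_k$. By Lemma~\ref{L: frame}, the identity holds in $\LL_k$.

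Suppose that it can be derived from identities of $\LL_k$ in fewer than $n$ letters. Some step of the derivation passes from a word $\bU=\bp\Theta(\bu)\bq$ framed by $x$ to a word $\bV=\bp\Theta(\bv)\bq$ not framed by $x$, where $\bu\approx\bv$ is one of these identities. By Lemma~\ref{L: cells}, every $y_{ij}$ is a twin in $\bU$, and $\bU$ begins with $xz_0$ followed by the squares of $y_{01},\dots,y_{0k}$ in some order.

If the image of a multiple letter of $\bu$ contains $y_{i1}$, then this image equals $y_{i1}$. Since $\bu$ has fewer than $n$ letters, there is $i\ge1$ such that the first $y_{i1}$ in $\bU$ lies in $\bp$, in $\bq$, or in the image of a simple letter. Insert a new letter $s$ there, right after this $y_{i1}$. We obtain an identity $\bU'\approx\bV'$ of $\LL_k$ such that $s$ is simple in $\bU'$, and deleting $s$ returns $\bU$ and $\bV$.

Send $x$ to $c$, $z_0$ to $a$, each $y_{0j}$ to $b_j$, $s$ to $d$, and all other letters to $e$. Then $\bU'$ goes into $Z_k$, and hence so does $\bV'$. Therefore $\bV'$ and $\bV$ are framed by $x$, a contradiction.
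\end{proof}

\section{Infinite series of finitely generated limit varieties}\label{sec: series}

Throughout this section $\vv$ is a subvariety of $\LL_k$. We first treat identities with few cells, and then cut an arbitrary identity into such identities.

\begin{obs}\label{O: regular}
If $\vv$ satisfies a non-regular identity $\bu\approx\bv$, then it satisfies $x^3\approx0$, $\bu\approx0$ and $\bv\approx0$. Consequently, $\vv$ is FB whenever its regular identities are finitely derivable.
\end{obs}

\begin{proof}
Let $y\in\con(\bv)\setminus\con(\bu)$. Substituting $y^3$ for $y$ and $x^3$ for the other letters gives $x^3\approx y^3$ or $x^3\approx x^3y^3$. By \eqref{cubes}, either identity implies $x^3\approx y^3$ and then $x^3\approx0$. Hence $\bu\approx\bv[y\mapsto y^3]\approx0$. Finally, $\bu\approx\bv$ follows from $x^3\approx0$ and the regular identities $\bu\approx\bu^3$ and $\bv\approx\bv^3$.
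\end{proof}

\begin{lemma}\label{L: few}
For every $r$, the set of regular identities of $\vv$ with at most $r$ cells on each side is finitely derivable in $\vv$.
\end{lemma}

\begin{proof}
Here ``bounded'' means bounded in terms of $\vv$, $k$ and $r$, and ``tame'' means $m$-tame for a bounded $m$. By the Sufficient Condition, it suffices to derive each such identity $\bu\approx\bv$ from tame identities of $\vv$ and a fixed finite set of identities of $\vv$. We may assume that $\bu$ and $\bv$ are normal. Let $Y=e^*d\{a,e\}^*$.

{\bf Case 1:} $Y$ is stable with respect to $\vv$.

Let $t$ be simple in one side. Send $t$ to $d$, the letters preceding it in that side to $e$, and the other letters to $a$. This shows that $\bu$ and $\bv$ have the same simple letters, each preceded by the same set of letters in both words. So their blocks correspond, and every multiple letter first occurs in corresponding blocks.

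If $\bu$ has heaps, choose a letter $f$ in its first heap. Using Observation~\ref{O: normal}(iii), add $f^3$ to every heap. Then, for every other inner heavy letter that is not a head, delete all its cubes except the first. Do the same in $\bv$ with a letter $f'$. Let $C$ consist of $f$, $f'$, and the heads and frame letters of both words. Now each multiple letter outside $C$ occurs in just one block of $\bu$, and only in the corresponding block of $\bv$.

Suppose that distinct $x,y\notin C$ share a heap in $\bu$ and share a heap in $\bv$. The substitutions $y\mapsto x$ and $x\mapsto xy$ show that, modulo \eqref{cubes}, deleting $y$ gives an equivalent identity. So we may assume that there is no such pair. A letter outside $C$ in a given heap of $\bu$ is either a twin of the corresponding block of $\bv$, or lies in one of the heaps of that block. Each of those heaps accounts for at most one such letter. By Observation~\ref{O: normal}(ii), the heaps of $\bu$, and hence its blocks, have bounded length. The same holds for $\bv$. Thus the identity is tame, with all simple letters as dividers.

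{\bf Case 2:} $Y$ is not stable with respect to $\vv$.

We claim that $\vv$ satisfies
\begin{equation}\label{back}
e^3d\,a^3e^3\approx e^3a^3d\,a^3e^3 .
\end{equation}
Take an identity of $\vv$ with its left side in $Y$ and its right side outside $Y$. By Observation~\ref{O: regular} we may assume that it is regular. Substitute $a^3$ for $a$ and $e^3$ for $e$, and multiply by $e^3$ on the left and by $a^3e^3$ on the right. Modulo $\equiv$, the left side becomes $e^3da^3e^3$. If $d$ is simple in the right side, then $a$ precedes it, and we obtain \eqref{back}. Otherwise the right side becomes $a^3d^3e^3$. This word absorbs a factor $a^3$ on the left, so \eqref{back} follows again.

For a normal word $\bw$, let $J(\bw)$ be the set of letters that occur only in heaps. By \eqref{back} and Observation~\ref{O: normal}(iii), the cube of each of them can be added to the first heap, and then to every heap. Do this, identify all letters of $J(\bw)$ with one new letter $g$, and remove repeated cubes from the heaps. Call the result $\overline\bw$. Modulo \eqref{back} and $\equiv$, the word $\bw$ is recovered from $\overline\bw$ by substituting the product of the letters of $J(\bw)$ for $g$. If $\bw$ has at most $r$ cells, then the blocks of $\overline\bw$ have bounded length, and only $g$, the heads and the frame letter can occur in two blocks.

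For such a word $\bw$ and $x\in\con(\bw)\setminus J(\bw)$, the identity $\bw\approx\bw[x\mapsto x^3]$ is therefore equivalent, modulo \eqref{back} and $\equiv$, to the tame identity $\overline\bw\approx\overline\bw[x\mapsto x^3]$. If it holds in $\vv$, we can replace $\bw$ by a normal form of $\bw[x\mapsto x^3]$. This enlarges $J(\bw)$ and creates no cell. Repeating the step, we may assume that
\begin{equation}\label{J}
J(\bw)=\{x\in\con(\bw)\mid\vv\models\bw\approx\bw[x\mapsto x^3]\}\qquad\text{for }\bw\in\{\bu,\bv\}.
\end{equation}
Then $J(\bu)=J(\bv)$, and it remains to show that $\overline\bu\approx\overline\bv$ is tame.

Let $C$ consist of $g$ and the heads and frame letters of both words. Each side has a $(C,m)$-decomposition, with $m$ bounded, whose dividers are its simple letters outside $C$. A divider $t$ of one side that is not a divider of the other is a twin there. Since $(ts)^2\equiv(t^3s)^2$ by (R2), such a divider is fragile. By Lemma~\ref{L: fragile} and \eqref{J}, the number of these letters is bounded. Keeping only the common dividers, we see that the identity is tame.
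\end{proof}

Put $\bc_j=y_1^2\cdots y_j^2t$ for $0\le j<k$, and $\bc_k=y_1^2\cdots y_k^2$. Consider the identities
\[
\gamma_j:\quad e^3z\,\bc_j\,z^3e^3\approx e^3z^3\bc_j\,z^3e^3 .
\]
Substituting for $t$ shows that $\gamma_i$ implies $\gamma_j$ whenever $i<j$. The variety $\TT_k$ violates $\gamma_k$, as the substitution $z\mapsto a$, $y_i\mapsto b_i$ shows.

\begin{lemma}\label{L: gamma}
If $Y_j$ is not stable with respect to $\vv$, then $\vv\models\gamma_j$. In particular, if $\TT_k\subseteq\vv$, then all the sets $Y_j$ are stable with respect to $\vv$.
\end{lemma}

\begin{proof}
We may assume that $Y_i$ is stable for all $i<j$. Let $\vv\models\bu\approx\bv$ with $\bu\in Y_j$ and $\bv\notin Y_j$. By Observation~\ref{O: regular} we may assume that the identity is regular. Multiply it by $e^3$ on the left and by $a^3e^3$ on the right. We still have $\bu\in Y_j$ and $\bv\notin Y_j$, and now $a$ and $e$ are inner heavy letters of both words. Modulo $\equiv$ and renaming, $\gamma_j$ is the identity $\bu\approx\bu[a\mapsto a^3]$.

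If the first $a$ in $\bv$ is not the head of a cell, then $\bv\equiv\bv[a\mapsto a^3]$ by (R2), and $\gamma_j$ follows. So suppose that it is the head of a cell of type $i$.

Let $j=0$. Since $\bv\notin Y_0$, the letter $d$ must be multiple in $\bv$. Substituting $e$ for $a$ gives $e^3de^3\approx e^3d^3$ modulo $\equiv$. Substituting $ztz^3$ and $z^3tz^3$ for $d$ now gives $\gamma_0$.

Let $j>0$. Since $Y_0$ is stable, $\bu$ and $\bv$ have the same simple letters. Thus the twins of the cell are among $b_1,\dots,b_j$, and the cell is followed by $d$ if $i<k$. If $i=j$, then $\bv\in Y_j$, a contradiction. If $i<j$, rename the twins of the cell as $b_1,\dots,b_i$ and substitute $e$ for the other $j-i$ letters $b_l$. Then $\bv$ goes into $Y_i$ and $\bu$ does not, which contradicts the stability of $Y_i$.
\end{proof}

A word is \textit{loose} for $\vv$ if it is equal in $\vv$ to an unframed word. Suppose that $\TT_k\subseteq\vv$. By Lemma~\ref{L: frame}, loose words that are equal in $\TT_k$ are equal in $\vv$. Hence, by (R2), a word $\bu$ framed by $x$ is loose if and only if $\vv\models\bu\approx\bu x^2$.

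\begin{lemma}\label{L: loose}
Let $\TT_k\subseteq\vv\subsetneq\LL_k$.

(i) If $\vv\models\bu\approx\bv$ and the sides do not have the same frame, then both are loose.

(ii) Let $t$ be a simple letter of a word $\bU$ that has a subword $f^3tf^3$. If $\bU[t\mapsto f]$ is loose, then so is $\bU$.
\end{lemma}

\begin{proof}
(i) This is clear if one side is unframed. Let $\bu$ be framed by $x$ and $\bv$ by $y\ne x$. Then $x$ precedes the first $y$ in $\bu$ but not in $\bv$. By Lemmas~\ref{L: cells} and~\ref{L: gamma}, the letter $y$ is not a head in $\bv$. By (R2), $\TT_k$ satisfies $\bv\approx\bv[y\mapsto y^3]$, and hence $\bu\approx\bu[y\mapsto y^3]$. Both sides of the latter identity are framed by $x$, so it holds in $\LL_k$. Thus $\bu$ and $\bv$ are equal in $\vv$ to the unframed word $\bv[y\mapsto y^3]$.

(ii) Since $Z_k$ is not stable with respect to $\vv$, there is an identity $\bu\approx\bv$ of $\vv$ with $\bu\in Z_k$ and $\bv\notin Z_k$. Lemma~\ref{L: frame} and Part (i) give $\vv\models\bu\approx\bu c^2$. Substituting $a$ for $e$ and $a^3da^3$ for $d$, and renaming letters, we obtain
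\begin{equation}\label{kappa}
\vv\models xz\,\bc_k\,z^3tz^3x\approx xz\,\bc_k\,z^3tz^3x^3 .
\end{equation}
We may assume that $\bU=x\bp f^3tf^3\bq x$ is framed by $x$. Put $\bU'=\bU[t\mapsto f]$, so that $\vv\models\bU'\approx\bU'x^2$.

{\bf Case 1:} $\bp=\bp_1s\bp_2$, where $s$ is simple in $\bU$.

Let $\Theta$ fix the letters of $x\bp_1$, send $s$ to $s\bp_2f^3tf^3\bq$, and send all other letters to $f$. Then
\[\Theta(\bU')=x\bp f^3tf^3\bq\,\br\,x,\]
where each letter of $\br$ is $f$ or occurs in $\bU$ on both sides of $s$. All these letters are inner and heavy in $\bU$. So $\Theta(\bU')\equiv\bU$ by (R2) and (R1), and therefore $\vv\models\bU\approx\bU x^2$.

{\bf Case 2:} $\bp$ contains no simple letter of $\bU$.

If $\LL_k\models\bU\approx\bU x^2$, we are done. Otherwise, by Lemma~\ref{L: frame}, some substitution with $x\mapsto c$ sends $\bU$ into $Z_k$. Following it by $c\mapsto e$, $d\mapsto e$, we send $\bU$ into $W_k$ so that the window begins in the image of the second position of $\bU$. By Lemma~\ref{L: active}, this position is the head $z$ of a cell. The cell has type $k$, since $\bp f^3$ has no simple letters. By (R1) we may insert $z^3$ after the cell and before the last $x$. Now \eqref{kappa} gives $\vv\models\bU\approx\bU x^2$.
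\end{proof}

\begin{prop}\label{P: FB}
Every proper subvariety $\vv$ of $\LL_k$ is FB.
\end{prop}

\begin{proof}
Call a cell of type $j$ \textit{firm} if $Y_j$ is stable with respect to $\vv$. Let $\Sigma$ consist of the identities given by $\equiv$, those $\gamma_j$ that hold in $\vv$, and the regular identities of $\vv$ with at most five cells on each side. By Lemmas~\ref{L: rules} and~\ref{L: few}, $\Sigma$ is finitely derivable. By Observation~\ref{O: regular}, it suffices to derive every regular identity $\bu\approx\bv$ of $\vv$ from $\Sigma$.

{\bf Step 1:} Removing cells that are not firm.

Suppose that a word has three such cells. Let $f$ be the head of the second and $z$ the head of the third, whose type is $j$. Both letters are inner. By (R1), insert $f^3$ before the first $z$. Also insert $z^3f^3$ before the second $z$ if $j<k$, and immediately after the cell if $j=k$. The identity $\gamma_j$ holds in $\vv$ by Lemma~\ref{L: gamma}, and it now replaces the first $z$ by $z^3$. This destroys a cell and creates none. So we may assume that $\bu$ and $\bv$ are normal and that each has at most two cells that are not firm.

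{\bf Step 2:} Cutting at firm cells.

By Lemma~\ref{L: cells}, the firm cells of $\bu$ and $\bv$ have the same heads $z_1,\dots,z_n$ in the same order, and the same letters precede the first $z_i$ in both words. If $n\le3$, then $\bu\approx\bv$ belongs to $\Sigma$. Let $n\ge4$ and put $f=z_2$. This letter is inner and heavy in both words.

Cut $\bu$ before the heads $z_3,\dots,z_n$. At each cut, use (R1) to insert the cubes of the inner heavy letters that first occur in the preceding part, followed by $f^3$. Add $f^3$ to every heap to the right of the first cut. By Observation~\ref{O: normal}(iii), we may now delete every cube of a letter other than $f$ that lies in a later part than the first occurrence of that letter. These operations do not change the cells. Treating $\bv$ in the same way, we obtain
\[
\bu\equiv\bu_2f^3\bu_3f^3\cdots f^3\bu_n,\qquad \bv\equiv\bv_2f^3\bv_3f^3\cdots f^3\bv_n .
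\]
For $2<i<n$, the words $\bu_i$ and $\bv_i$ have the same letters apart from $f$, and these letters occur in no other part. Substituting $f$ for all the other letters gives
\[\vv\models f^3\bu_if^3\approx f^3\bv_if^3\qquad(2<i<n).\]
These identities have at most three cells on each side, so they belong to $\Sigma$.

Let $t$ be a new letter, and put
\[
\bU=\bu_2f^3tf^3\bu_n,\qquad \bV=\bv_2f^3tf^3\bv_n,\qquad \bw=\bv_3f^3\cdots f^3\bv_{n-1}.
\]
Modulo $\Sigma$, the identity $\bu\approx\bv$ is equivalent to
\begin{equation}\label{middle}
\bU[t\mapsto\bw]\approx\bV[t\mapsto\bw].
\end{equation}
No letter of $\bw$ other than $f$ occurs in $\bU\bV$. The identity $\bU\approx\bV$ is regular and has at most five cells on each side. It remains to prove that it holds in $\vv$.

{\bf Step 3:} $\vv\models\bU\approx\bV$.

Suppose that the cell with head $z_3$ has type less than $k$. Then $\bw$ contains the simple letter that follows this cell. Substitute $t$ for that letter and $f$ for the other letters of $\bw$ in \eqref{middle}. This gives $\bU\approx\bV$.

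Now suppose that the cell has type $k$. Since it is firm, $\TT_k\subseteq\vv$. We first check that $\TT_k\models\bU\approx\bV$. Let $\bp\Theta(\bU)\bq\in W_k$. The two adjacent copies of $\Theta(f^3)$ avoid the window, so $\Theta(t)$ either avoids the window or contains it. We redefine $\Theta$ on $\con(\bw)\setminus\{f\}$ so that
\begin{equation}\label{same}
\Theta(f^3tf^3)\sim_{W_k}\Theta(f^3\bw f^3).
\end{equation}
In the first case, send all these letters to $\Theta(t)$. Both words in \eqref{same} then lie in $\{a,e\}^+$, have the same letters, and end with a cube. Such words never overlap a window, so \eqref{same} holds. In the second case $\Theta(f)\in e^+$. Send $z_3$ to $a$, the twins of its cell to $b_1,\dots,b_k$, and the other letters to $e$. Both words in \eqref{same} then lie in $W_k$, and any two words of $W_k$ are $\sim_{W_k}$-equivalent.

By \eqref{middle} and \eqref{same}, $\bp\Theta(\bV)\bq\in W_k$. The converse is symmetric, so $\TT_k\models\bU\approx\bV$.

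If $\bU$ and $\bV$ have the same frame, then Lemma~\ref{L: frame} finishes the proof. Otherwise, substituting $f$ for all letters of $\bw$ in \eqref{middle} gives $\vv\models\bU[t\mapsto f]\approx\bV[t\mapsto f]$. The sides of this identity are loose by Lemma~\ref{L: loose}(i). Hence $\bU$ and $\bV$ are loose by Lemma~\ref{L: loose}(ii). Since they are equal in $\TT_k$, they are equal in $\vv$.
\end{proof}

\begin{theorem}\label{T: series}
The finite semigroups $S_{synt}(W_k)\times S_{synt}(Z_k)$, $k\ge1$, are $J$-trivial, have commuting idempotents, and generate pairwise distinct limit varieties $\LL_k$.
\end{theorem}

\begin{proof}
Each $\LL_k$ is a limit variety by Propositions~\ref{P: NFB} and~\ref{P: FB}. By \eqref{cubes}, its idempotents commute and it satisfies $x^3\approx x^4$ and $(xy)^3\approx(yx)^3$, which imply $J$-triviality. Let $l>k$. When cells are defined with $l$ in place of $k$, the word $e^3zy_1^2\cdots y_k^2z^3e^3$ has no cells. So $\LL_l$ satisfies
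\[e^3z\,y_1^2\cdots y_k^2\,z^3e^3\approx e^3z^3y_1^2\cdots y_k^2\,z^3e^3\]
by (R2). This identity fails in $\TT_k$, and hence $\LL_l\ne\LL_k$.
\end{proof}

\section{Continuum many limit varieties of nilsemigroups}\label{sec: nil}

A \textit{pearl} is a word $xx$, of type $0$, or a word $xyx$ with $x\ne y$, of type $1$. A \textit{necklace} is a non-empty product of single letters and pearls, no two of which share a letter. The single-letter factors are its \textit{free} letters. For $f\in\{0,1\}^*$, let $\br_f$ denote a product of pearls, no two sharing a letter, whose types spell $f$. It is unique up to renaming. Thus a necklace has the form
\begin{equation}\label{necklace}
\br_{f_0}t_1\br_{f_1}\cdots t_n\br_{f_n},
\end{equation}
where $t_1,\dots,t_n$ are its free letters and the words $f_i$ may be empty.

Let $F\subseteq\{0,1\}^*$ be non-empty and closed under taking subwords. Let $N_F$ be the set of necklaces \eqref{necklace} with all $f_i\in F$, and put $\NN_F=\mathbb S_{synt}(N_F)$.

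\begin{obs}\label{O: necklace}
(i) A word lies in $N_F$ if and only if none of its subwords is an instance of $x^3$, $xyxy$, $xyzx$ or $\br_f$ with $f\notin F$. Hence $\NN_F\models\bu\approx0$ if and only if $\bu\notin N_F$.

(ii) If $\bv$ is obtained from a necklace $\bu$ by a permutation of the set of its non-free letters, then $\NN_F\models\bu\approx\bv$.
\end{obs}

\begin{proof}
(i) Avoiding $xyzx$ means that equal letters are at distance at most two. If $x^3$ is also avoided, then each multiple letter forms the ends of a pearl. If $xyxy$ is avoided too, then these pearls do not overlap. Conversely, necklaces avoid these three words. So the necklaces are exactly the words avoiding them. An instance of a pearl inside a necklace must be a pearl of the same type, which gives the description of $N_F$. The last statement follows from Fact~\ref{F: synt}.

(ii) If $\bp\Theta(\bu)\bq$ is a necklace, then $\Theta$ sends the pearls of $\bu$ to distinct pearls of it. So $\bp\Theta(\bv)\bq$ differs from it only by a renaming of letters. The converse is symmetric.
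\end{proof}

Call $F$ \textit{minimal} if it is infinite, each of its words is a subword of all sufficiently long words of $F$, and no non-empty word has all its powers in $F$. These are the languages of the infinite minimal subshifts. There are continuum many of them; for example, take the sets of subwords of Sturmian words of different slopes \cite[Chapter~2]{Lothaire}. A minimal $F$ is not a regular language, by the pumping lemma. Also, for any $f_0,\dots,f_n\in F$ there are non-empty words $g_1,\dots,g_n$ such that
\begin{equation}\label{join}
f_0g_1f_1\cdots g_nf_n\in F .
\end{equation}

\begin{lemma}\label{L: rigid}
Let $F$ be minimal, $\bu\in N_F$ and $\NN_F\models\bu\approx\bv$. Then $\bv$ is obtained from $\bu$ by a permutation of the set of its non-free letters.
\end{lemma}

\begin{proof}
We have $\bv\in N_F$. The identity is regular, since substituting a cube for a letter of a necklace gives a word outside $N_F$. A letter $t$ of $\bu$ is free if and only if $\bu[t\mapsto ts]\in N_F$, where $s$ is new. So both sides have the same free letters. Multiplying by new letters, we may assume that they begin with a common free letter and end with another one.

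Let $s\br_ft$ be a subword of $\bu$ with $s$ and $t$ free. It suffices to show that $\bv$ has a subword $s\br_ft$, up to the names of the letters of $\br_f$. Let $s\br_{f'}t'$ and $s'\br_{f''}t$ be subwords of $\bv$ with $t'$ and $s'$ free. For $g,h\in\{0,1\}^*$, substitute $s\br_g$ for $s$ and $\br_ht$ for $t$, using new letters. The image of $\bu$ lies in $N_F$ exactly when $gfh\in F$.

If $t'\ne t$, then we obtain
\[gfh\in F\iff gf'\in F\text{ and }f''h\in F .\]
Consequently, $gf\in F$ and $fh\in F$ imply $gfh\in F$. By \eqref{join}, $fgf\in F$ for some non-empty $g$. Induction now gives $(fg)^nf\in F$ for all $n$, contrary to minimality.

So $t'=t$, and $gfh\in F\Leftrightarrow gf'h\in F$ for all $g,h$. Suppose that $f\ne f'$. Order words first by length and then lexicographically, and assume without loss of generality that $f'<f$. Replacing $f$ by $f'$ as long as possible turns every word of $F$ into a syntactically equivalent word of $F$ that does not contain $f$. There are only finitely many such words. All words outside $F$ are syntactically equivalent to each other. Thus $F$ is regular, a contradiction. Hence $f=f'$.
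\end{proof}

\begin{theorem}\label{T: nil}
For every minimal $F$, the variety $\NN_F$ is a limit variety satisfying $x^3\approx0$. Distinct sets $F$ give distinct varieties. Hence there are continuum many limit varieties of nilsemigroups.
\end{theorem}

\begin{proof}
By Observation~\ref{O: necklace}(i), $\NN_F$ satisfies $x^3\approx0$, and for non-empty $f$ it satisfies $\br_f\approx0$ exactly when $f\notin F$. So $\NN_F$ determines $F$.

Suppose that $\NN_F$ has a basis whose words have length at most $l$. Let $F'$ consist of the words whose subwords of length at most $l$ all lie in $F$. This language is regular, so it properly contains $F$. A basis identity with both sides outside $N_F$ has both sides outside $N_{F'}$, so it holds in $\NN_{F'}$. The other basis identities hold in $\NN_{F'}$ by Lemma~\ref{L: rigid} and Observation~\ref{O: necklace}(ii). But for $f\in F'\setminus F$, the identity $\br_f\approx0$ holds in $\NN_F$ and fails in $\NN_{F'}$. Therefore $\NN_F$ is NFB.

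Let $\vv$ be a proper subvariety of $\NN_F$. By Fact~\ref{F: synt}, some word of $N_F$ is equal in $\vv$ to a word outside $N_F$, and hence to $0$. By \eqref{join}, this word has an instance $\br_f$ with $f\in F$. Since $F$ is minimal, there is $l$ such that $\vv$ satisfies the finitely many identities
\[
x^3\approx xyxy\approx xyzx\approx0,\qquad \br_g\approx0\quad(g\in\{0,1\}^l).
\]
They make every word equal to $0$, except the necklaces \eqref{necklace} in which all $f_i$ are shorter than $l$. Such a necklace has a $(\varnothing,3l)$-decomposition whose dividers are its free letters.

If such a necklace $\bu$ is equal to $0$ in $\vv$, then $\bu\approx0$ follows from $x^3\approx0$ and the $9l$-tame identity $\bu\approx\bu[x\mapsto x^3]$, where $x\in\con(\bu)$. By the Sufficient Condition, the identities $\bu\approx0$ of $\vv$ are finitely derivable.

It remains to consider identities $\bu\approx\bv$ of $\vv$ whose sides are not equal to $0$. They are regular, since $\vv\models x^3\approx0$. If $t$ is free in $\bu$ but not in $\bv$, then $\bv[t\mapsto ts]$ is not a necklace. So $\vv\models\bu[t\mapsto ts]\approx0$, and $t$ is fragile in $\bu$. By Lemma~\ref{L: fragile}, there are at most $N$ such letters, where $N$ depends only on $\vv$ and $l$. The same holds with $\bu$ and $\bv$ interchanged. Taking the common free letters as dividers, we see that $\bu\approx\bv$ is $(N+1)(3l+1)$-tame. By the Sufficient Condition, $\vv$ is FB.
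\end{proof}

\begin{cor}\label{C: one}
There is a finite $J$-trivial semigroup whose variety contains all the varieties $\LL_k$ and $\NN_F$. This variety has infinitely many finitely generated limit subvarieties, and continuum many limit subvarieties altogether.
\end{cor}

\begin{proof}
Let $\vv$ be generated by the direct product of the syntactic semigroups of
\begin{gather*}
K_1=e^*a^2f^*,\qquad K_2=e^*abaf^*,\qquad K_3=e^*b^2e^*,\\
K_4=e^*ab^+\{a,e\}^*,\qquad K_5=c\,ab^+\{a,e\}^*d\{a,e\}^*c .
\end{gather*}
In a word of any $K_i$, a subword $\bw^3$ lies within one of the iterated factors. So $\vv$ satisfies $x^3\approx x^4$ and $(xy)^3\approx(yx)^3$, and the product is $J$-trivial.

A word lies in $W_k$ (respectively, $Z_k$) exactly when it is written in the alphabet of that language, each $b_i$ is a twin in it, and identifying all $b_i$ with $b$ sends it into $K_4$ (respectively, $K_5$). Identities of $\vv$ are regular, and they preserve twins because $K_3$ is stable. So $W_k$ and $Z_k$ are stable with respect to $\vv$.

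Let $\bu$ be a necklace and $\vv\models\bu\approx\bv$. Choose a free letter or a pearl of $\bu$. Send it onto $a^2$, or onto $aba$ if it is a pearl of type $1$. Send the earlier letters to $e$ and the later letters to $f$. Since $K_1$ and $K_2$ are stable, the chosen factor occurs in $\bv$ with only earlier letters on its left and only later letters on its right. Hence $\bv=\bu$, and $N_F$ is stable. Now apply Fact~\ref{F: synt}.
\end{proof}

There are only countably many finitely generated varieties, and continuum many varieties in all. Nilsemigroups are $J$-trivial and have commuting idempotents. So Theorems~\ref{T: series} and~\ref{T: nil} give the exact values in the last two columns of Table~\ref{count}.

\begin{table}[htb]
\begin{center}
\small
\begin{tabular}{|l|c|c|c|}
\hline
class & monoids & \multicolumn{2}{c|}{semigroups}\\
\cline{3-4}
 & & finitely generated & all\\
\hline
aperiodic, commuting idempotents & $4$ \cite{Gusev} & $\aleph_0$ & $2^{\aleph_0}$\\
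$J$-trivial & $7$ \cite{GS} & $\aleph_0$ & $2^{\aleph_0}$\\
aperiodic & $\ge14$ \cite{GS25} & $\aleph_0$ & $2^{\aleph_0}$\\
\hline
\end{tabular}
\caption{Numbers of limit varieties}
\label{count}
\end{center}
\end{table}

\end{document}
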